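\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bR}{\mathbf{R}_{\mathfrak{gl}(V)}}
\newcommand{\hT}{\widehat{\mathbf{T}}_{\mathfrak{gl}(V)}}
\newcommand{\hV}{\widehat{\mathbf{V}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}^{!}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
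\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Integrable Topological Representations of $\mathfrak{gl}(V)$ for a Tate space $V$ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $V$ be an infinite-dimensional complex Tate space, for instance a discrete space of any infinite dimension. We determine the category $\bR$ of all integrable continuous representations of finite length of the Lie algebra $\gl(V)$ in complete linearly topologized spaces.

If $V$ is discrete or linearly compact, then $\bR$ coincides with the category $\hT$ of topological tensor representations, introduced by Esposito and Penkov in countable dimension, and is antiequivalent as a symmetric monoidal category to $\TT_{\gl(\infty)}$. For every other Tate space, $\bR$ is strictly larger than $\hT$ and is antiequivalent to the two-block category of Hoyt, Penkov and Serganova. Moreover, in every integrable representation the subrepresentations of finite length have dense union.
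\end{abstract}

\section{Introduction}

Consider an infinite-dimensional complex vector space $V$ and the Lie algebra $\gl(V)$ of its endomorphisms. More generally, $V$ may be a Tate space, that is, the direct sum of a discrete space and a linearly compact one, and then $\gl(V)$ consists of the continuous endomorphisms. In both cases $\gl(V)$ is a topological Lie algebra in which the finitary matrices are dense.

For the Lie algebra $\gl(\infty)$ of finitary matrices of countable size, the role of finite-dimensional $\gl(n)$-modules is played by the category $\TT_{\gl(\infty)}$ of \cite{PStyr}, \cite{DPS}. It can be given by generators, as the category of subquotients of finite sums of mixed tensor powers. It can also be given intrinsically, as the category of integrable modules of finite length in which each vector is killed by all matrices supported outside some finite set of indices. Hoyt, Penkov and Serganova \cite{HPS} split the indices into $r$ infinite blocks and imposed the last condition on block diagonal matrices only. We denote their category by $\TT_r$. It has the same simple objects as $\TT_1=\TT_{\gl(\infty)}$, but more extensions.

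Esposito and Penkov \cite{EP1} constructed a counterpart for $\gl(V)$ which contains the adjoint representation. For $V$ discrete of countable dimension, they defined $\hT$ as the category of closed subquotients of finite sums of completed tensor powers of $V$ and $V^*$. They proved that it is antiequivalent to $\TT_{\gl(\infty)}$ as a symmetric monoidal category. In \cite{EP2} they extended this to the Tate space $U\oplus U^*$, with $U$ of countable dimension. Both theorems use countability, and both concern a category given by generators. They leave open the following question: \textit{what are all the integrable continuous representations of $\gl(V)$ of finite length, and do they lie in $\hT$?}

We answer this question for every Tate space $V$. Representations are taken in arbitrary complete linearly topologized spaces. Integrability (Definition~\ref{def:int}) is the infinitesimal form of a continuous algebraic action of the group. Let $\bR$ be the category of integrable representations of finite length. Put $r=1$ if $V$ is discrete or linearly compact, and $r=2$ otherwise.

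Our main result, Theorem~\ref{thm:main} together with Proposition~\ref{prop:mon}, says that \textit{$\bR$ is antiequivalent to $\TT_r$ as an abelian symmetric monoidal category, and its subcategory $\hT$ corresponds to $\TT_{\gl(\infty)}$.} In particular, the antiequivalences for $\gl(V)$ in \cite{EP1} and \cite{EP2} hold in every dimension. For $r=1$ we get $\bR=\hT$, so that the tensor representations are the only ones. For $r=2$ this is false. The simple objects are still tensor representations, but the adjoint representation is no longer projective: its projective cover is Tate's central extension \cite{T}.

The main step is a density theorem which needs no finiteness hypothesis: in any integrable representation, the images of the finitary mixed tensor powers span a dense subspace (Theorem~\ref{thm:dense}). As in the Kirillov--Olshanski theory of unitary representations \cite{K}, \cite{O}, and in \cite{DPS}, \cite{HPS}, we work with invariants of subalgebras supported outside a finite set. The finite-dimensional input is an algebraic form of the injectivity of the Radon transform between Grassmannians \cite{Gr}. We do not classify the representations of infinite length, and we do not treat the orthogonal, symplectic and super cases of \cite{EP2}.

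The paper is arranged as follows. Section 2 introduces integrable representations and the categories $\TT_r$. In Section 3 we prove the density theorem and the antiequivalence. Section 4 treats tensor products, extensions and projective covers.

\section{Preliminaries on topological vector spaces and modules}

The field $\CC$ is discrete. Topological vector spaces are Hausdorff and linearly topologized, and a \emph{base} is a fundamental system of open subspaces. We write $M^*$ for the continuous dual, $X^\sharp$ for the algebraic dual, and $\cU(\cdot)$ for the enveloping algebra. Beilinson's tensor product \cite{Bei} is
$$M_1\hot M_2=\varprojlim\ M_1/U_1\otimes M_2/U_2 ,$$
where $U_k$ runs over the open subspaces of $M_k$.

We use three standard facts. A separately continuous bilinear map is continuous if it is continuous at the origin. A continuous bilinear map with values in a complete space extends continuously to the completions \cite[III.6.5]{Bou}. An extension of locally finite modules over a finite-dimensional Lie algebra is locally finite.

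\subsection{Tate spaces and the Lie algebra $\gl(V)$}

We fix an infinite-dimensional Tate space
$$V=\prod_{i\in I_-}\CC v_i\ \oplus\ \bigoplus_{i\in I_+}\CC v_i ,\qquad I=I_-\sqcup I_+ ,$$
with no restriction on cardinalities. We may assume that each of $I_\pm$ is empty or infinite. The nonempty ones are called \emph{blocks}, and their number is the integer $r$ of the Introduction.

The letters $E,F$ always denote finite sets of indices. For $A\subset I$, let $V_A$ and $V_{A*}$ be the algebraic spans of the $v_i$ and of the coordinate functionals $v_i^*$, $i\in A$. Let $\gl_A$ be the span of the matrix units $e_{ij}$, $i,j\in A$, and write $GL_F=GL(V_F)$. Put
$$V_A^{p,q}=V_A^{\otimes p}\otimes V_{A*}^{\otimes q},\qquad V^{p,q}=V_I^{p,q},\qquad \hV^{p,q}=V^{\hot p}\hot (V^*)^{\hot q}.$$

Let $\fg=\gl(V)$. The subspaces $\Lambda_F^-=\prod_{i\in I_-\setminus F}\CC v_i$ and $\Lambda_F^+=\Lambda_F^-\oplus V_F$ are open in $V$. Their common stabilizer is $\fp_F=\gl_F\oplus\fa_F$, where
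$$\fa_F=\{x\in\fg\mid x\Lambda_F^+\subset\Lambda_F^-\}$$
is an ideal of $\fp_F$. The $\fa_F$ form a base of a topology for which $\fg$ is a complete topological Lie algebra, isomorphic to $V\hot V^*$ as a topological module. For discrete $V$ this is the topology of pointwise convergence. The subalgebra $\gl_I$ is dense. One has $e_{ij}\in\fa_F$ if and only if $j\in I_+\setminus F$ or $i\in I_-\setminus F$. Hence $\fp_F\cap\gl_I=\fl_F\oplus\fq_F$, where
$$\fl_F=\gl_{I_+\setminus F}\oplus\gl_{I_-\setminus F},\qquad \fq_F=\mathrm{span}\{e_{ij}\mid i\in I_-\cup F,\ j\in I_+\cup F\}.$$

Let $\fh$ be the span of the $e_{ii}$. A \emph{weight} is a finitely supported function $\chi=\sum\chi_i\varepsilon_i$ from $I$ to $\ZZ$. A \emph{weight module} $N$ is the direct sum of the corresponding $\fh$-eigenspaces $N^\chi$. We call $\chi$ \emph{$F$-positive} if $\chi_i\ge0$ on $I_+\setminus F$ and $\chi_i\le0$ on $I_-\setminus F$. We call it \emph{$F$-negative} if $-\chi$ is $F$-positive. If $i\neq j$ lie in one block and outside $F\cup\supp\chi$, then $\chi+\varepsilon_i-\varepsilon_j$ is not $F$-negative. Therefore
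\begin{equation}\label{eq:neg}
\fl_{F\cup\supp\chi}\,N^\chi=0\quad\text{if $N$ is a weight $(\fh+\fl_F)$-module with $F$-negative weights.}
\end{equation}

\subsection{Integrable representations}

\begin{defn}\label{def:int}
A \emph{representation} of $\fg$ is a complete topological vector space $M$ with a $\fg$-module structure such that the map $\fg\times M\to M$ is continuous. A \emph{subrepresentation} is a closed submodule. We say that $M$ has \emph{finite length} if the lengths of chains of subrepresentations are bounded. We call $M$ \emph{integrable} if:
\begin{enumerate}
\item[(I1)] the open subspaces which are stable under some open subalgebra form a base;
\item[(I2)] for each finite-dimensional subalgebra $\fs\subset\fg$ consisting of operators of finite rank, the open $\fs$-stable subspaces $U$ with $M/U$ locally finite over $\fs$ form a base.
\end{enumerate}
The category $\bR$ consists of the integrable representations of finite length and the continuous $\fg$-equivariant maps.
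\end{defn}

\begin{rmk}
By (I2), the action of $\mathfrak{sl}_I$ exponentiates to the finitary group $SL_I$. Condition (I1) then holds whenever this group action is continuous for the topology induced from $\fg$. Indeed, let $A_F\subset1+\fa_F$ be the group generated by the $1+te_{ij}$ with $i\ne j$ and $e_{ij}\in\fa_F$. For every open $U_0$ there are $F$ and an open $U_1$ with $A_FU_1\subset U_0$. The span of $A_FU_1$ is open and stable under these $e_{ij}$, and they generate a dense subalgebra of $\fa_F$.

Some integrability hypothesis is needed for a classification by tensors. If $V$ is discrete and $c\notin\ZZ$, the operators $v_i\partial/\partial v_j$ make $v_k^c\,\CC[v_i/v_k\mid i\neq k]$ a simple discrete representation with nonintegral weights.
\end{rmk}

Call an open subspace $U$ of a representation $M$ \emph{$F$-adapted} if it is $\fp_F$-stable and $M/U$ is a weight module with $F$-positive weights which is locally finite over $\gl_F$.

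\begin{lem}\label{lem:adapted}
A representation $M$ is integrable if and only if every open subspace contains an $F$-adapted subspace for all sufficiently large $F$.
\end{lem}

\begin{proof}
Let $M$ be integrable and let $U_0$ be open. By (I1) there is an open $U_1\subset U_0$ which is $\fa_F$-stable for all large $F$. Put $U=\{m\mid\cU(\gl_F)m\subset U_1\}$. By (I2), $U$ is open and $M/U$ is locally finite over $\gl_F$. Since $\gl_F$ normalizes $\fa_F$, the subspace $U$ is $\fp_F$-stable.

Apply (I2) to $\gl_{\{i,j\}}$, $i\ne j$. It shows that $e_{ii}-e_{jj}$ is diagonalizable on $M/U$ with integer eigenvalues, and that $M/U$ is locally finite over $\gl_{\{i,j\}}$ whenever this subalgebra lies in $\fl_F$. By continuity, each $m\in M/U$ is killed by $\fa_E$ for all large $E$, hence by $e_{jj}$ for $j\notin E$. On the space of vectors killed by these $e_{jj}$ we have $e_{ii}=e_{ii}-e_{jj}$. So $M/U$ is a weight module.

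Let $m\neq 0$ have weight $\chi$, and let $i\notin F$. Take $E\ni i$ as above, and $j\notin E$ in the block of $i$. Then $\chi_j=0$. If $i\in I_+$, then $e_{ij}m=0$, so $\chi_i\ge0$ by $\mathfrak{sl}(2)$-theory. If $i\in I_-$, then $e_{ji}m=0$, so $\chi_i\le0$. Thus $U$ is $F$-adapted.

Conversely, the stated condition clearly implies (I1). Let $\fs$ be as in (I2). For large $F$ we have $\fs V\subset\Lambda_F^+$ and $\fs\Lambda_F^-=0$, so $\fs$ lies in the closure of $\fq_F$. For an $F$-adapted $U$, grade $M/U$ by the nonnegative integer $\sum_{i\notin F}|\chi_i|$. The matrix units in $\fq_F$ which are not in $\gl_F$ lower this degree. Hence $M/U$ has an exhaustive ascending filtration on whose layers $\fs$ acts through $\gl_F$. It is therefore locally finite over $\fs$.
\end{proof}

The lemma shows that $V$ and $V^*$ are integrable, and that integrability passes to subrepresentations, finite direct sums and products $M_1\hot M_2$. In the last case, the kernel of the map onto $M_1/U_1\otimes M_2/U_2$ is $F$-adapted if $U_1$ and $U_2$ are.

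Let $M$ be integrable and fix $E$. Then $M=\varprojlim M/U$, where $U$ runs over the $F$-adapted subspaces with $F\supset E$. Each $M/U$ is a weight module and a rational $GL_E$-module. Consequently the following act continuously on $M$:
\begin{itemize}
\item the projections onto the weight spaces, which preserve closed $\fh$-submodules;
\item the group $GL_E$, compatibly as $E$ grows;
\item every family $(u_W)\in\prod_W\End W$, where $W$ runs over the irreducible rational $GL_E$-modules. An example is the projection $\pi_E$ onto the $\gl_E$-invariants.
\end{itemize}
We attach to $M$ the $\gl_I$-module
$$DM=\bigcup_F\,(M^*)^{\fl_F}.$$

\begin{lem}\label{lem:sep}
Let $M$ be integrable.
\begin{enumerate}[(a)]
\item If $U$ is $F$-adapted, then a functional of weight $\chi$ on $M/U$ is killed by $\fl_{F\cup\supp\chi}$.
\item Every subrepresentation $Z$ is the annihilator of $Z^\perp\cap DM$. In particular, $M$ has finite length if the $\gl_I$-module $DM$ has finite length.
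\end{enumerate}
\end{lem}

\begin{proof}
Statement (a) is \eqref{eq:neg} applied to the span of the weight functionals on $M/U$. If $m\notin Z$, then $m\notin Z+U$ for some adapted $U$. Some weight functional on $M/(Z+U)$ is nonzero at $m$, and it lies in $DM$ by (a).
\end{proof}

\subsection{The categories $\TT_r$}

For a $\gl_I$-module $N$ put $\Gamma_FN=N^{\fl_F}$. Let $\cL_I$ be the category of $\gl_I$-modules $N$ which are locally finite over every $\gl_F$ and satisfy $N=\bigcup_F\Gamma_FN$. As in Lemma~\ref{lem:adapted}, these are weight modules, and hence rational $GL_F$-modules for all $F$. From now on, all permutations of indices are finitary, and all permutations and injections preserve the blocks.

The next lemma uses the formalism of FI-modules \cite{CEF}. For tensor modules, independence of the dimension is due to Penkov and Serganova \cite{PS}.

\begin{lem}\label{lem:indep}
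Let $J$ be another set with $r$ infinite blocks. There is an equivalence of symmetric monoidal categories $\cL_I\simeq\cL_J$ which takes $V_I$, $V_{I*}$ and their pairing to $V_J$, $V_{J*}$ and their pairing.
\end{lem}

\begin{proof}
Match the blocks of $J$ with those of $I$, and let $N\in\cL_I$. A permutation of $I$ which fixes $F$ pointwise acts trivially on $\Gamma_FN$. Hence, for a finite $E\subset J$, the spaces $\Gamma_{\beta E}N$ attached to the injections $\beta\colon E\to I$ are canonically identified with a single rational $GL_E$-module $N(E)$. For $E\subset E'$ there are compatible $GL_E$-equivariant inclusions $N(E)\subset N(E')$. The union $N_J=\bigcup_EN(E)$ lies in $\cL_J$, and $N(E)\subset\Gamma_EN_J$.

Conversely, let $\phi\in N(E')\cap\Gamma_EN_J$ with $E'\supset E$. Form $E''$ by adding to $E'$ one element of each block, and choose $\beta\colon E''\to I$. The vector of $N$ corresponding to $\phi$ is killed by $\fl_{\beta E'}$ and by $\fl_{\beta E}\cap\gl_{\beta E''}$. These generate $\fl_{\beta E}$, so $\phi\in N(E)$. Thus $\Gamma_EN_J=N(E)$, and the same construction from $J$ to $I$ is a quasi-inverse.

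For the monoidal structure it suffices to see that $\Gamma_F(N\otimes N')=\Gamma_FN\otimes\Gamma_FN'$. The smallest subspaces $X\subset N$, $X'\subset N'$ such that $X\otimes X'$ contains a given $\fl_F$-invariant tensor are finite-dimensional $\fl_F$-modules. They are killed by some $\fl_E$ with $E\supset F$. Since $\fl_E$ generates $\fl_F$ as an ideal, they are trivial. Finally, $\Gamma_FV_I=V_F$ and $\Gamma_FV_{I*}=V_{F*}$.
\end{proof}

We use the following results, known for countable $I$. By Lemma~\ref{lem:indep} they hold for every $I$.
\begin{enumerate}
\item[(T1)] \cite{PStyr} The module $V^{p,q}$ has finite length. Its socle is the module of traceless tensors, that is, the common kernel of all contractions. The simple subquotients of the modules $V^{p,q}$ are modules $V_{\lambda,\mu}$ indexed by pairs of Young diagrams, and $V_{\lambda,\mu}$ is a direct summand of the socle of $V^{|\lambda|,|\mu|}$.
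\item[(T2)] \cite{DPS} If $r=1$, every object of finite length in $\cL_I$ embeds in a finite direct sum of modules $V^{p,q}$.
\end{enumerate}

\begin{defn}
Let $\TT_r$ be the full subcategory of $\cL_I$ consisting of the modules of finite length with constituents $V_{\lambda,\mu}$. Let $\TT\subset\TT_r$ consist of the subquotients of finite direct sums of modules $V^{p,q}$.
\end{defn}

Both categories are closed under subquotients and tensor products. By Lemma~\ref{lem:indep} we have $\TT\simeq\TT_{\gl(\infty)}$, and $\TT_r$ depends only on $r$ up to monoidal equivalence. By (T2), $\TT_1=\TT$. For countable $I$, restriction to $\mathfrak{sl}_I$ identifies $\TT_r$ with the category $\TT_{\fg,\mathfrak k}$ of \cite{HPS} for $r$ blocks. (The papers \cite{DPS} and \cite{HPS} use $\mathfrak{sl}(\infty)$. One recovers the action of $e_{ii}$ on a vector as that of $e_{ii}-e_{jj}$ for almost all $j$.)

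The functor $\Gamma_F$ is left exact and $\Gamma_FV^{p,q}=V_F^{p,q}$. So (T1) gives, for each $N\in\TT_r$, an integer $d$ such that
\begin{equation}\label{eq:bound}
\dim\Gamma_FN<\infty\ \text{ for all }F,\qquad\sum_i|\chi_i|\le d\ \text{ for all weights $\chi$ of }N .
\end{equation}

Put $Y^{p,q}=\bigcup_F\Gamma_F\big((V^{q,p})^\sharp\big)$. This module contains $V^{p,q}$ as the space of finitary functionals. For countable $I$, its finite length is proved in \cite{HPS}.

\begin{lem}\label{lem:Y}
The module $Y^{p,q}$ lies in $\TT_r$, and $V^{p,q}$ has an $\fl_\emptyset$-stable complement in it.
\end{lem}

\begin{proof}
For a block $B$, let $\tr_B$ be the functional $\sum_{i\in B}v_i^*\otimes v_i$ on $V_I\otimes V_{I*}$. By the first fundamental theorem of invariant theory, $\Gamma_FY^{p,q}$ is spanned by products of contractions over the sets $B\setminus F$ and of coordinate functionals with indices in $F$. Hence $Y^{p,q}$ is spanned by the \emph{monomials}: the products of functionals $\tr_B$ on some disjoint pairs of tensor slots with coordinate functionals on the other slots.

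For $x\in\gl_I$ the functional $x\cdot\tr_B$ is finitary. So the monomials with at most $s$ traces span a submodule $Y_s$, and $Y_s/Y_{s-1}$ is a quotient of a finite direct sum of copies of $V^{p-s,q-s}$. Thus $Y^{p,q}\in\TT_r$.

The monomials are linearly independent. Indeed, in a nontrivial relation choose a monomial with the most traces. Evaluate the relation on the basis tensor which has the indices of this monomial in the unpaired slots, and distinct new indices from the prescribed blocks in the pairs. Only the chosen monomial contributes, a contradiction. As $\fl_\emptyset$ kills each $\tr_B$, the monomials with at least one trace span the required complement.
\end{proof}

The following analogue of the shift theorem for FI-modules \cite{N} replaces the open mapping theorem used in \cite{EP1}.

\begin{lem}\label{lem:split}
Let $N'\subset N$ be objects of $\TT_r$. For some $F$ there is a retraction $N\to N'$ which commutes with $\fh+\fl_F$.
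\end{lem}

\begin{proof}
By induction on the length, we may assume that $N'$ is simple. Then $N'$ is a direct summand of the module $T\subset V^{p,q}$ of traceless tensors. Taking $\gl_I$-coinvariants is exact on $\cL_I$, being the direct limit of the exact functors of $\gl_E$-coinvariants. So the pairing $N'\otimes V^{q,p}\to\CC$ extends to an invariant pairing on $N\otimes V^{q,p}$. In other words, the inclusion $N'\subset Y^{p,q}$ extends to a homomorphism $N\to Y^{p,q}$. By Lemma~\ref{lem:Y}, it remains to find an $(\fh+\fl_F)$-stable complement to $T$ in $V^{p,q}$.

Take $|F|\ge pq$. We claim that such a complement is spanned by the tensors obtained by inserting $\sum_{i\in F}v_i\otimes v_i^*$ into a pair of slots. This span is $(\fh+\fl_F)$-stable. It suffices to check the claim inside $V_E^{p,q}$ for $E\supset F$. Let $J_F\subset V_E^{p,q}$ be the span of the insertions, and define $J_E$ likewise. For the Hermitian form in which the basis tensors are orthonormal, insertion is adjoint to contraction over the same set of indices. In particular $T\cap V_E^{p,q}=J_E^\perp$.

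Grade $V_E^{p,q}$ by the number of indices outside $F$. The subspace $J_F$ is graded, and a full contraction is the contraction over $F$ plus a term of lower degree. So the top component of an element of $T\cap J_F$ lies in $J_F\cap J_F^\perp=0$. Hence $T\cap J_F=0$.

It remains to show that $\dim J_F=\dim J_E$. View $V_E^{p,q}$ as the multilinear part of the polynomial ring in variables $x_{a,i},y_{b,i}$, where $a\le p$, $b\le q$, $i\in E$. Then $J_F$ is the multilinear part of the ideal generated by the quadrics $\sum_{i\in F}x_{a,i}y_{b,i}$, and similarly for $J_E$. Choose distinct indices $i(a,b)\in F$. Give weight $1$ to the variables $x_{a,i(a,b)}$ and $y_{b,i(a,b)}$, give weight $0$ to the others, and refine this to a monomial order. For both $F$ and $E$, the leading terms of the quadrics are the monomials $x_{a,i(a,b)}y_{b,i(a,b)}$. These are pairwise coprime, so both families are Gr\"obner bases. The two ideals thus have the same initial ideal, and $\dim J_F=\dim J_E$.
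\end{proof}

\section{The categories $\bR$ and $\hT$}

We first show that every integrable representation contains enough tensors. We then recover a representation of finite length, including its topology, from the module $DM$.

\subsection{Invariant vectors}

The first claim in the next proof is the injectivity of the Radon transform from $n$-planes to $(n+1)$-planes \cite{Gr}. We give a direct argument.

\begin{lem}\label{lem:radon}
Let $F\subset F'\subset E$ with $|F|=n$, $|F'|=n+1$ and $|E|=s\ge2n+1$. For every irreducible rational $GL_E$-module $W$,
$$W^{\gl_F}\subset W^{\gl_{F'}}+\gl_{E\setminus F}W .$$
\end{lem}

\begin{proof}
We claim that if $0\ne w\in W$ is fixed by $GL_F\times GL_{E\setminus F}$, then $\pi_{F'}w\neq0$.

Write $E=\{1,\dots,s\}$. By the classification of spherical modules \cite[\S12.3]{GW}, the vector $w$ is unique up to a scalar, and $W$ has highest weight $(\lambda_1,\dots,\lambda_n,0,\dots,0,-\lambda_n,\dots,-\lambda_1)$ for a Young diagram $\lambda$ with at most $n$ rows. Let $S=\mathbb S_\lambda(V_E)$, where $\mathbb S_\lambda$ is the Schur functor. Then $W$ is the Cartan component of $\End S=S\otimes S^*$. Let $\gamma\colon\End S\to W$ be the equivariant projection. For $A\subset E$, let $\Pi_A\in\End S$ be the idempotent induced by the coordinate projection onto $V_A$. It is fixed by $GL_A\times GL_{E\setminus A}$.

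We have $\gamma(\Pi_A)\neq0$ whenever $n\le|A|\le s-n$. To see this, let $x^+\in S$ and $\xi\in S^*$ be highest weight vectors. The functional $\theta(f)=\xi(fx^+)$ on $\End S$ factors through $\gamma$. There is a projection $\varpi$ of $V_E$ of rank $|A|$ with $\varpi v_a=v_{s+1-a}$ for $a\le n$. Since $x^+\in\mathbb S_\lambda(V_{\{1,\dots,n\}})$, the operator $\mathbb S_\lambda(\varpi)$ sends $x^+$ to a lowest weight vector. So $\theta(\mathbb S_\lambda(\varpi))\neq0$, and $\mathbb S_\lambda(\varpi)$ is conjugate to $\Pi_A$.

In particular, $w$ is a nonzero multiple of $\gamma(\Pi_F)$. Now $\Pi_F$ lies in the $GL_{F'}$-submodule $\Pi_{F'}(\End S)\Pi_{F'}=\End\mathbb S_\lambda(V_{F'})$. By Schur's lemma and comparison of traces,
$$\pi_{F'}\Pi_F=\frac{\dim\mathbb S_\lambda(V_F)}{\dim\mathbb S_\lambda(V_{F'})}\ \Pi_{F'} .$$
The coefficient is nonzero, and $\gamma(\Pi_{F'})\ne0$ because $n+1\le s-n$. This proves the claim.

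Let $\psi\in W^*$ vanish on $W^{\gl_{F'}}+\gl_{E\setminus F}W$. Then $\pi_F\psi$ is fixed by $GL_F\times GL_{E\setminus F}$, and $\pi_{F'}\pi_F\psi=\pi_{F'}\psi=0$. The claim for $W^*$ gives $\pi_F\psi=0$. Thus $\psi$ vanishes on $W^{\gl_F}$.
\end{proof}

For an integrable representation $M$, let $C_F$ be the closure of $\fl_FM$. These subspaces decrease as $F$ grows.

\begin{prop}\label{prop:inv}
For every integrable $M$ and every $F$, one has $M^{\gl_F}\subset M^{\fg}+C_F$.
\end{prop}

\begin{proof}
First let $F'=F\cup\{j\}$ with $j\notin F$. Choose $E\supset F'$ with $|E|\ge2|F|+1$ such that $E\setminus F$ lies in one block. Then $\gl_{E\setminus F}\subset\fl_F$. By Lemma~\ref{lem:radon}, each irreducible rational $GL_E$-module $W$ has an endomorphism $u_W$ with
$$u_WW\subset W^{\gl_{F'}},\qquad(u_W-\pi_F)W\subset\gl_{E\setminus F}W .$$
The family $u=(u_W)$ acts on $M$. For $m\in M^{\gl_F}$ we get $um\in M^{\gl_{F'}}$ and $um-m\in C_F$.

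Fix $m\in M^{\gl_F}$. Choose a chain $F=F_0\subset F_1\subset\cdots$, growing by one element at a time, whose union meets each block in an infinite set. Iterating the previous step gives $m_0=m,m_1,\dots$ with
$$m_n\in M^{\gl_{F_n}},\qquad m_{n+1}-m_n\in C_{F_n}.$$
These conditions persist if each $m_n$ is replaced by its component of weight zero. This changes $m$ by an element of $C_F$, since every other weight component of $m$ lies in $e_{ii}M$ for some $i\notin F$. So we may assume that all $m_n$ have weight zero.

Given any finite $E\subset I$, choose $n$ and a permutation $\sigma$ with $E\subset\sigma F_n$, and put $z_E=\sigma m_n$. This vector has weight zero and is $\gl_E$-invariant. We check that its class modulo $C_E$ does not depend on the choices.

Increasing $n$ changes $z_E$ by an element of $\sigma C_{F_n}=C_{\sigma F_n}\subset C_E$. Suppose that also $E\subset\tau F_n$. There is a permutation $\rho$ of $F_n$ such that $\rho\sigma^{-1}$ and $\tau^{-1}$ agree on $E$. Then $\kappa=\tau\rho\sigma^{-1}$ fixes $E$ pointwise. So $\kappa$ lies in a connected algebraic group whose Lie algebra is contained in $\fl_E$, and it acts trivially on $M/C_E$. Since $\rho m_n=m_n$, we obtain $\tau m_n=\kappa\sigma m_n\equiv\sigma m_n$ modulo $C_E$.

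It follows that $z_{E'}-z_E\in C_E$ for $E'\supset E$, and that $z_F-m\in C_F$. Let $U$ be $E$-adapted. By Lemma~\ref{lem:sep}(a), every functional of weight zero on $M/U$ vanishes on $C_E$. Hence $z_{E'}-z_E\in U$. So $(z_E)$ is a Cauchy net. Its limit $z$ is invariant under every $\gl_E$, hence under $\fg$, and $z-m\in C_F$.
\end{proof}

\subsection{Density of tensors}

\begin{thm}\label{thm:dense}
Let $M$ be any integrable representation.
\begin{enumerate}[(i)]
\item The images of the $\gl_I$-homomorphisms $V^{p,q}\to M$, $p,q\ge0$, span a dense subspace.
\item The union of the subrepresentations of finite length is dense in $M$.
\item If $M$ satisfies the ascending chain condition on subrepresentations, then $M$ has finite length and $DM\in\TT_r$.
\end{enumerate}
\end{thm}

\begin{proof}
The closure of the span in (i) is a subrepresentation, because $\gl_I$ is dense in $\fg$. By Lemma~\ref{lem:sep}(b) it suffices to find, for each nonzero $\phi\in DM$, a homomorphism $f\colon V^{p,q}\to M$ with $\phi\circ f\ne0$.

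For large $F$, the functional $\phi$ is $\fl_F$-invariant and vanishes on an $F$-adapted subspace $U$. The rational $GL_F$-module $M/U$ is a sum of quotients of modules $V_F^{p,q}$. So there are a $GL_F$-map $f_0\colon V_F^{p,q}\to M/U$ and $t\in V_F^{p,q}$ with $\phi(f_0t)\neq0$. View $f_0$ as an invariant element of $M/U\otimes V_F^{q,p}$. Lift it to $M\otimes V_F^{q,p}$ and apply $\pi_F$. The result is a $\gl_F$-invariant vector $m$ of the integrable representation
$$\widetilde M=M\hot\hV^{q,p}.$$
The elements of $V^{p,q}$ are continuous functionals on $\hV^{q,p}$. The functional $\phi\otimes t$ on $\widetilde M$ is $\fl_F$-invariant and nonzero at $m$. By Proposition~\ref{prop:inv}, it is nonzero at some $z\in\widetilde M^{\fg}$. The map
$$f\colon V^{p,q}\to M,\qquad f(y)=(\mathrm{id}\otimes y)(z),$$
is $\gl_I$-equivariant, and $\phi(f(t))\neq0$. This proves (i).

Let $Z$ be the closure of the image of a homomorphism from a finite sum $\bigoplus_kV^{p_k,q_k}$ to $M$. Restriction of functionals embeds $DZ$ in $\bigoplus_kY^{q_k,p_k}$. So $DZ\in\TT_r$ by Lemma~\ref{lem:Y}, and $Z$ has finite length by Lemma~\ref{lem:sep}(b). These subrepresentations $Z$ form a directed family, whose union is dense by (i). Statements (ii) and (iii) follow.
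\end{proof}

\subsection{Completion of the objects of $\TT_r$}

For $N\in\TT_r$, let $K_F=K_F(N)$ be the largest $(\fh+\fl_F)$-submodule of $N$ all of whose weights are $F$-negative. It depends functorially on $N$.

We have $\Gamma_FN\subset K_F\subset K_E$ for $F\subset E$, so $N=\bigcup K_F$. The space $\fq_F$ is an $(\fh+\fl_F)$-module with $F$-negative weights. Hence $\fq_FK_F\subset K_F$, and $K_F$ is stable under $\fp_F\cap\gl_I$. By \eqref{eq:neg} and \eqref{eq:bound}, the weight spaces of $K_F$ are finite dimensional. Give the restricted dual $K_F^\vee=\bigoplus_\chi(K_F^\chi)^\sharp$ the discrete topology, and define
$$\widehat N=\varprojlim_F\ K_F^\vee\ \subset\ N^\sharp .$$
The space $\widehat N$ is complete and contains every $(N^\chi)^\sharp$. So it maps onto each $K_F^\vee$, with kernel $K_F^\perp$.

\begin{prop}\label{prop:hat}
For $N\in\TT_r$, the space $\widehat N$ is naturally an object of $\bR$. The subspaces $K_F^\perp$ are $F$-adapted, and $D\widehat N=N$.
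\end{prop}

\begin{proof}
The Lie algebra $\fp_F\cap\gl_I$ acts on $K_F^\vee$. So each element of $\gl_I$ acts continuously on $\widehat N$, and the action $\gl_I\times\widehat N\to\widehat N$ is continuous at the origin.

Let $m\in K_F^\vee$ have weight $\eta$, and put $E=F\cup\supp\eta$. If $e_{ij}\in\fa_E$ and $i\neq j$, then $\eta+\varepsilon_i-\varepsilon_j$ is not $F$-positive, so $e_{ij}m=0$. The diagonal units in $\fa_E$ also kill $m$. Thus the action is separately continuous, hence continuous. It extends to a continuous action of $\fg$.

By \eqref{eq:bound}, only finitely many weights of $K_F^\vee$ have a given restriction to $I\setminus F$. So $K_F^\vee$ is locally finite over $\gl_F$. Therefore $K_F^\perp$ is $F$-adapted, and $\widehat N$ is integrable by Lemma~\ref{lem:adapted}.

Clearly $N\subset D\widehat N$. An element of $D\widehat N$ is, for large $F$, an $\fl_F$-invariant functional on $K_F^\vee$. It vanishes on all weight spaces except the finitely many whose weights are supported in $F$. So it lies in $K_F$. Hence $D\widehat N=N$, and $\widehat N$ has finite length by Lemma~\ref{lem:sep}(b).
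\end{proof}

\begin{prop}\label{prop:rec}
Let $M\in\bR$ and $N=DM$. Then evaluation is an isomorphism of representations $M\to\widehat N$.
\end{prop}

\begin{proof}
We have $N\in\TT_r$ by Theorem~\ref{thm:dense}(iii). We compare the subspaces $K_F\subset N$ with the annihilators of adapted subspaces of $M$.

Let $U$ be $F$-adapted. Then $N\cap U^\perp$ is an $(\fh+\fl_F)$-module with $F$-negative weights, so it lies in $K_F$. By Lemma~\ref{lem:sep}(a) it separates the points of $M/U$. Hence the annihilator of $K_F$ in $M$ is contained in $U$.

Conversely, we show that each $K_F$ vanishes on some adapted subspace. Let $d$ be as in \eqref{eq:bound}, and choose $E\supset F$ such that $E\setminus F$ has at least $d$ elements in each block. Let $X$ be the sum of the $K_F^\chi$ with $\supp\chi\subset E$. It is finite dimensional. Every weight of $K_F$ can be moved into $E$ by a permutation which fixes $F$ pointwise. Therefore $K_F=\cU(\fl_F)X$.

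Choose $E'\supset E$ and an $E'$-adapted $U\subset M$ on which $X$ vanishes. We have $\fl_F=(\fl_F\cap\fp_{E'})\oplus\mathfrak n$, where the subalgebra $\mathfrak n$ is spanned by those $e_{ij}\in\fl_F$ for which
$$i\in I_+\setminus E',\ j\in E'\qquad\text{or}\qquad j\in I_-\setminus E',\ i\in E' .$$
For such $e_{ij}$, no weight of $e_{ij}X$ is $F$-negative. So $\mathfrak nX=0$. By the Poincar\'e--Birkhoff--Witt theorem,
$$K_F=\cU(\fl_F\cap\fp_{E'})X\subset U^\perp .$$

Since $M/U$ is a weight module, each $m\in M$ restricts to an element of $K_F^\vee$. The two inclusions now show that evaluation is a topological embedding $M\to\widehat N$. The image of $M$ in $K_F^\vee$ is $\fh$-stable and separates the points of $K_F$. As the weight spaces are finite dimensional, this image is all of $K_F^\vee$. So $M$ is dense in $\widehat N$, and $M=\widehat N$ by completeness. The map is $\gl_I$-equivariant, hence $\fg$-equivariant.
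\end{proof}

\subsection{The antiequivalence}

The next definition is that of \cite{EP1} and \cite{EP2}, now for arbitrary $V$.

\begin{defn}
The category $\hT$ has as objects the quotients $Z/Q$, where $Q\subset Z$ are closed submodules of a finite direct sum of spaces $\hV^{p,q}$. Its morphisms are the continuous $\fg$-equivariant maps.
\end{defn}

\begin{thm}\label{thm:main}
Let $V$ be any infinite-dimensional Tate space.
\begin{enumerate}[(i)]
\item The functor $D\colon\bR\to\TT_r$ is an antiequivalence, with quasi-inverse $N\mapsto\widehat N$. In particular, $\bR$ is abelian.
\item Every subrepresentation $Z$ of an object $M\in\bR$ has a topological complement as a vector space, and $M/Z\in\bR$. Every morphism of $\bR$ has closed image and is open onto its image.
\item The category $\hT$ is a full subcategory of $\bR$, and $D$ restricts to an antiequivalence between $\hT$ and $\TT\simeq\TT_{\gl(\infty)}$.
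\item One has $\hT=\bR$ if and only if $V$ is discrete or linearly compact.
\end{enumerate}
\end{thm}

\begin{proof}
Statement (i) follows from Theorem~\ref{thm:dense}(iii) and Propositions~\ref{prop:hat} and~\ref{prop:rec}.

Let $N'\subset N$ in $\TT_r$. By Lemma~\ref{lem:split}, $N\simeq N'\oplus N/N'$ over $\fh+\fl_F$ for some $F$. This decomposition is inherited by $K_E(N)$ for all $E\supset F$. Hence the sequence
$$0\to\widehat{N/N'}\to\widehat N\to\widehat{N'}\to0$$
is split exact as a sequence of topological vector spaces. By Lemma~\ref{lem:sep}(b), every subrepresentation of $\widehat N$ is of the form $(N')^\perp=\widehat{N/N'}$. Every morphism of $\TT_r$ is a surjection followed by an injection, so (ii) follows.

An element of $D\hV^{p,q}$ is, for large $F$, an $\fl_F$-invariant functional on
$$(V/\Lambda_F^-)^{\otimes p}\otimes\big((\Lambda_F^+)^*\big)^{\otimes q}.$$
If a basis tensor of this space has an index outside $F$, then its weight is not supported in $F$, so the functional vanishes on it. Thus $D\hV^{p,q}=V^{q,p}$, and $\hV^{p,q}\in\bR$. By the previous paragraph, closed subquotients of finite sums of the $\hV^{p,q}$ correspond exactly to subquotients of finite sums of the $V^{q,p}$. This proves (iii).

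If $r=1$, then $\TT_1=\TT$, so $\hT=\bR$. Let $r=2$, and let $P$ be the diagonal matrix with entries $1$ on $I_+$ and $0$ on $I_-$. Under the adjoint action,
\begin{equation}\label{eq:NP}
N_P=\gl_I\oplus\CC P
\end{equation}
is an object of $\TT_2$. No subalgebra $\gl_{I\setminus F}$ kills $P$, whereas each vector of an object of $\TT$ is killed by one. So $N_P\notin\TT$, which proves (iv).
\end{proof}

For $M\in\bR$, the module $DM$ is the span of the weight vectors in $M^*$. So for discrete $V$ of countable dimension, the functor in (iii) is that of \cite{EP1}.

\section{Monoidal structure and further properties}

\begin{prop}\label{prop:mon}
The categories $\bR$ and $\hT$ are closed under $\hot$. The antiequivalences of Theorem~\ref{thm:main} are symmetric monoidal.
\end{prop}

\begin{proof}
Let $M_k=\widehat{N_k}$ for $k=1,2$. The natural map $N_1\otimes N_2\to D(M_1\hot M_2)$ is injective. It is compatible with the associativity, symmetry and unit constraints.

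An element $\phi$ of the target is, for large $F$, an $\fl_F$-invariant functional on $K_F(N_1)^\vee\otimes K_F(N_2)^\vee$. It vanishes on the weight spaces whose weight is not supported in $F$. A sum of two $F$-positive weights is supported in $F$ only if both summands are. By \eqref{eq:neg} and \eqref{eq:bound} it follows that $\phi\in\Gamma_FN_1\otimes\Gamma_FN_2$. So the natural map is bijective, and $M_1\hot M_2$ has finite length by Lemma~\ref{lem:sep}(b). Finally, $\TT$ is closed under tensor products.
\end{proof}

Next we show that allowing nonintegrable representations creates no new extensions.

\begin{prop}\label{prop:ext}
Let $M$ be a representation and $Z$ a subrepresentation. If $Z$ and $M/Z$ lie in $\bR$, then so does $M$.
\end{prop}

\begin{proof}
We verify (I1) and (I2) together. For (I2), let $\fs$ be the given subalgebra. For (I1), let $\fs=\fa_F$, where $F$ is enlarged as needed in each of the choices below.

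Let $U_0\subset M$ be open. Choose an $\fs$-stable open subspace $U'$ of $Z$ inside $U_0$, and an open $O\subset U_0$ with $O\cap Z=U'$. By continuity there is an open $O_1$ with $U'\subset O_1\subset O$ and $\fs O_1\subset O$. Since $M/Z$ is integrable, there is an $\fs$-stable open $U''$ with $Z\subset U''\subset O_1+Z$. Put $U=O\cap U''$. Then
$$U\subset O\cap(O_1+Z)=O_1,\qquad\text{so}\qquad\fs U\subset O\cap U''=U .$$
Moreover, $M/U$ is an extension of $M/U''$ by $U''/U\simeq Z/U'$. In the case of (I2) both can be taken locally finite. Thus $M$ is integrable. The exact sequence $0\to D(M/Z)\to DM\to DZ$ and Lemma~\ref{lem:sep}(b) show that $M$ has finite length.
\end{proof}

Let $\hV_{\lambda,\mu}$ be the completion of $V_{\mu,\lambda}$. Write $N^\lambda_{\nu,\gamma_1,\dots,\gamma_r}$ for the coefficient of the Schur function $s_\lambda$ in $s_\nu s_{\gamma_1}\cdots s_{\gamma_r}$.

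\begin{cor}\label{cor:struct}
\begin{enumerate}[(a)]
\item The topologically simple integrable representations of $\gl(V)$ are exactly the $\hV_{\lambda,\mu}$. They are pairwise nonisomorphic and lie in $\hT$.
\item A representation lies in $\bR$ if and only if it has a finite filtration by subrepresentations with layers $\hV_{\lambda,\mu}$. In particular, $\hT$ is closed under extensions among all representations if and only if $r=1$.
\item Each $\hV_{\lambda,\mu}$ has a projective cover $\mathbf P_{\lambda,\mu}$ in $\bR$, and
$$\rad^k\mathbf P_{\lambda,\mu}/\rad^{k+1}\mathbf P_{\lambda,\mu}\simeq\bigoplus_{\nu,\varkappa}\Big(\sum_{|\gamma_1|+\dots+|\gamma_r|=k}N^\lambda_{\nu,\gamma_1,\dots,\gamma_r}N^\mu_{\varkappa,\gamma_1,\dots,\gamma_r}\Big)\hV_{\nu,\varkappa}.$$
\end{enumerate}
\end{cor}

\begin{proof}
Statements (a) and (b) follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:ext}. It is proved in \cite[Section 3]{HPS} that each $V_{\lambda,\mu}$ has an injective hull in $\TT_r$, whose $k$-th socle layer contains $V_{\nu,\varkappa}$ with the multiplicity in parentheses. The antiequivalence turns this into (c).
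\end{proof}

We finish with the adjoint representation. For $r=2$, Tate's central extension of $\fg$ is $\fg\oplus\CC c$ with the cocycle $\omega(x,y)=\tr(y[P,x])$, where $P$ is as in \eqref{eq:NP}. We regard it as a $\fg$-module under the adjoint action.

\begin{cor}
If $V$ is discrete or linearly compact, then $\gl(V)$ is the projective cover of $\gl(V)/\CC\,\mathrm{Id}$ in $\bR$. For every other Tate space this projective cover is Tate's central extension, and $\gl(V)$ is not projective in $\bR$.
\end{cor}

\begin{proof}
We have $D\fg=\gl_I$ and $D(\fg/\CC\,\mathrm{Id})=\mathfrak{sl}_I$. By Corollary~\ref{cor:struct}(c), the injective hull of $\mathfrak{sl}_I$ in $\TT_r$ has length $r+1$. The modules $\gl_I$ and $N_P$ have lengths $2$ and $3$. Both have socle $\mathfrak{sl}_I$, since they contain no nonzero scalar matrix. So the injective hull is $\gl_I$ for $r=1$, and $N_P$ for $r=2$.

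Let $r=2$. Write $\widehat{N_P}=\fg\oplus\CC c$. Here $y\in\fg$ pairs with $\gl_I$ by the trace form and kills $P$, while $c$ kills $\gl_I$ and $c(P)=1$. For $x\in\gl_I$ we have $(x\cdot y)(P)=-\tr(y[x,P])$. Hence
$$x\cdot y=[x,y]+\omega(x,y)c ,$$
and by continuity this holds for all $x\in\fg$. So $\widehat{N_P}$ is Tate's extension. It is indecomposable and has $\fg$ as a proper quotient, so $\fg$ is not projective.
\end{proof}

\end{document}
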